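\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbb U}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\var}{{\rm var}}
\newcommand{\hg}{\widehat{\gamma}^{\,2}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{A Short Proof of the Optimality of Gaussian Kernel Based Nonparametric Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian kernels are a standard tool for testing goodness-of-fit, homogeneity and independence. Li and Yuan proved that, when the scaling parameter diverges suitably, the studentized kernel statistics for these problems are asymptotically normal and give minimax optimal tests against Sobolev alternatives. They also proved that maximizing over the scaling parameter adapts to unknown smoothness. We give one short proof of all these results, for the same statistics and without additional assumptions. Power follows from Jensen's inequality and the Cauchy--Schwarz inequality. Both the null limit and the bound on the maximum follow from a single fourth-moment computation, with no appeal to a central limit theorem for $U$-statistics, an exponential inequality or chaining. The same argument lowers the cost of adaptation for these tests from $\log\log n$ to $\sqrt{\log\log n}$.
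\end{abstract}

\section{Introduction}

Many nonparametric testing problems ask whether the difference $f$ between two densities is zero. Kernel methods answer by estimating a Hilbert norm of $f$. See, e.g., \cite{gretton2012} and \cite{pfister2018}.

To be specific, for a bounded symmetric function $K$ and finite signed measures $\xi,\xi'$ on $\RR^d$, put
$$
\langle\xi,\xi'\rangle_K=\iint K(x,y)\,\xi(dx)\,\xi'(dy).
$$
We identify a density with its measure, and write $\langle\cdot,\cdot\rangle_\nu$ when $K$ is the Gaussian kernel $G_\nu(x,y)=\exp(-\nu\|x-y\|^2)$, in any dimension. This is an inner product, because $\langle\xi,\xi\rangle_\nu=\EE|\int e^{i\omega^\top x}\xi(dx)|^2$ with $\omega\sim N(0,2\nu I)$. The squared maximum mean discrepancy is $\gamma_\nu^2=\langle f,f\rangle_\nu$. In each of the following problems, the data supply i.i.d.\ random signed measures $\xi_1,\xi_2,\ldots$ with mean $f$.

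\paragraph{Goodness-of-fit tests.} We observe $X_1,\ldots,X_n\sim_{\rm iid}p$ and compare $p$ with a known density $p_0$. Here $f=p-p_0$ and $\xi_i=\delta_{X_i}-p_0$.

\paragraph{Homogeneity tests.} We also observe an independent sample $Y_1,\ldots,Y_m\sim_{\rm iid}q$. Here $f=p-q$ and $\xi_i=\delta_{X_i}-\delta_{Y_i}$.

\paragraph{Independence tests.} Each $X_i=(X_i^1,\ldots,X_i^k)$ consists of $k\ge2$ blocks, of dimensions $d_1,\ldots,d_k$ and with densities $p_1,\ldots,p_k$. Here $f=p-p_1\otimes\cdots\otimes p_k$ and $\xi_1=\delta_{X_1}-\delta_{(X_1^1,X_2^2,\ldots,X_k^k)}$. The next $k$ observations give $\xi_2$ in the same way, and so on.

\bigskip

In all three cases the usual unbiased estimate of $\gamma_\nu^2$ is
\begin{equation}\label{eq:stat}
\hg_\nu=\text{the average of $\langle\xi_1,\xi_2\rangle_\nu$ over all reorderings of each sample.}
\end{equation}
\cite{li2019} showed that a studentized version of $\hg_\nu$ is asymptotically standard normal under the null, that it detects Sobolev alternatives at the best possible rate, and that its maximum over $1\le\nu\le n^{2/d}$ is adaptive. Their null limit rests on the central limit theorem of \cite{hall1984}, one condition of which is checked by an equicontinuity argument for conditional densities. Their power bounds use a separate variance expansion for each problem. Their adaptation theorem combines the Bernstein inequality of \cite{arcones1993} with generic chaining \citep{talagrand2014}.

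Later work has mostly studied other calibrations. \cite{albert2022}, \cite{kim2022} and \cite{schrab2023} give nonasymptotic guarantees for exact or resampled critical values. \cite{hagrass2026} give a short derivation of the rates for goodness-of-fit and homogeneity through covariance operators. These Sobolev rates assume bounded densities, which membership in a Sobolev ball of order $s\le d/2$ does not ensure. For maxima over a finite grid of bandwidths, \cite{imaikoike2025} and \cite{imai2025} reach the factor $\sqrt{\log\log n}$ for goodness-of-fit and homogeneity, by developing Gaussian approximations for high-dimensional $U$-statistics.

The purpose of this paper is to prove all ten theorems of \cite{li2019} by one elementary argument. Theorem numbers refer to the 2019 version of that work. Three observations account for the simplification.

First, by \eqref{eq:stat} and Jensen's inequality, the variance of $\hg_\nu$ is at most that of a $U$-statistic of order two in the $\xi_i$, whatever the problem and the number of blocks. One application of the Cauchy--Schwarz inequality then bounds it in terms of the signal $\gamma_\nu^2$ itself. The averaging device is due to \cite{hoeffding1963}, and the second step is a form of the covariance operator bounds of \cite{hagrass2024} and \cite{hagrass2026}.

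Second, under the null, the distance from the normalized statistic to a normal law is $O(\nu^{-\tau}+\nu^{d/8}n^{-1/2})$ for some $\tau>0$. We prove this directly by the method of \cite{stein1972} and Gaussian interpolation. For general bounds of this type, see \cite{rinott1997} and \cite{dobler2019}.

Third, this error has a bounded integral against $d\nu/\nu$. The maximum of a function of one variable is controlled by integrals of the function and of its derivative, and the derivative of our statistic in $\log\nu$ is a statistic of the same form. The one-dimensional normal approximation therefore already controls the maximum over the whole interval, and this replaces both the exponential inequality and the chaining. Normal approximation bounds have been used before to calibrate adaptive tests over finite grids; see, e.g., \cite{butucea2007}.

Sections \ref{sec:gof}--\ref{sec:ind} define the three tests and state their properties. Section \ref{sec:adapt} treats adaptation, and Section \ref{sec:disc} comments on the scope of the argument. Section \ref{sec:proof} contains the proofs, including the lower bounds, for which we follow \cite{ingster1987}. Three Fourier estimates are proved in the appendix.

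\section{Test for Goodness-of-fit}\label{sec:gof}

Let $\Fcal$ be the unitary Fourier transform. For $s>0$, let $\Wcal^{s,2}$ consist of the almost everywhere continuous functions $g$ with
$$
\|g\|_{\Wcal^{s,2}}^2=\int(1+\|\omega\|^2)^s|\Fcal g(\omega)|^2d\omega<\infty,
$$
and let $\Wcal^{s,2}(M)$ be its ball of radius $M$. Given $p_0\in\Wcal^{s,2}$, we test $H_0^{\rm GOF}:p=p_0$ against
$$
H_1^{\rm GOF}(\Delta_n;s):\quad p\in\Wcal^{s,2}(M),\quad\|f\|_{L_2}\ge\Delta_n .
$$
The power of a test is the infimum of its rejection probability over the alternative.

Write $\UU[h(X_1,\ldots,X_r)]$ for the average of $h(X_{i_1},\ldots,X_{i_r})$ over all tuples of distinct indices. Then \eqref{eq:stat} reads $\hg_\nu=\UU[\langle\delta_{X_1}-p_0,\delta_{X_2}-p_0\rangle_\nu]$. To studentize it, let
\begin{equation}\label{eq:abc}
\begin{gathered}
\hat a=\UU[G_{2\nu}(X_1,X_2)],\qquad
\hat b=\UU[G_\nu(X_1,X_2)G_\nu(X_1,X_3)],\\
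\hat c=\UU[G_\nu(X_1,X_2)G_\nu(X_3,X_4)].
\end{gathered}
\end{equation}
With $\tilde s_\nu^2=\hat a-2\hat b+\hat c$ and $n_*=n$, define
\begin{equation}\label{eq:T}
\hat s_\nu^2=\max\{\tilde s_\nu^2,n^{-2}\},\qquad T_{n,\nu}=\frac{n_*\hg_\nu}{\sqrt2\,\hat s_\nu}.
\end{equation}
The test $\Phi_{n,\nu,\alpha}$ rejects when $T_{n,\nu}$ is larger than the upper $\alpha$ quantile of $N(0,1)$. The following comprises Theorems 1--3 of \cite{li2019}.

\begin{theorem}\label{th:gof}
\begin{enumerate}[(i)]
\item If $\nu_n\to\infty$ and $\nu_n=o(n^{4/d})$, then under the null hypothesis
$$
\frac{n_*}{\sqrt2}\Big(\frac{2\nu_n}{\pi}\Big)^{d/4}\hg_{\nu_n}\to_d N(0,\|p\|_{L_2}^2)
\qquad\text{and}\qquad T_{n,\nu_n}\to_d N(0,1).
$$
\item If $n^{2s/(d+4s)}\Delta_n\to\infty$ and $\nu_n\asymp n^{4/(d+4s)}$, then the power of $\Phi_{n,\nu_n,\alpha}$ tends to one for every $\alpha\in(0,1)$.
\item Suppose that $\|p_0\|_{\Wcal^{s,2}}<M$. If $\liminf_n n^{2s/(d+4s)}\Delta_n<\infty$, then there is $\alpha\in(0,1)$ for which the power of every sequence of tests of asymptotic level $\alpha$ has lower limit less than one.
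\end{enumerate}
\end{theorem}

\section{Test for Homogeneity}\label{sec:hom}

Assume $m\asymp n$. We test $H_0^{\rm HOM}:p=q\in\Wcal^{s,2}(M)$ against
$$
H_1^{\rm HOM}(\Delta_n;s):\quad p,q\in\Wcal^{s,2}(M),\quad\|f\|_{L_2}\ge\Delta_n .
$$
Expanding \eqref{eq:stat} gives the familiar formula
$$
\hg_\nu=\UU[G_\nu(X_1,X_2)]+\UU[G_\nu(Y_1,Y_2)]-\frac2{nm}\sum_{i,j}G_\nu(X_i,Y_j).
$$
Compute $\tilde s_\nu^2=\hat a-2\hat b+\hat c$ from the pooled sample, take $n_*=nm/(n+m)$, and define $T_{n,\nu}$ by \eqref{eq:T}. The next statement comprises Theorems 4 and 5 of \cite{li2019}.

\begin{theorem}\label{th:hom}
Parts (i)--(iii) of Theorem \ref{th:gof}, with the condition on $p_0$ omitted, hold for testing $H_0^{\rm HOM}$ against $H_1^{\rm HOM}(\Delta_n;s)$.
\end{theorem}

\section{Test for Independence}\label{sec:ind}

Assume $p_j\in\Wcal^{s,2}(M_j)$ for each $j$, and let $M=\prod_jM_j$. Since $1+\sum_j\|\omega^j\|^2\le\prod_j(1+\|\omega^j\|^2)$, the product of the marginals lies in $\Wcal^{s,2}(M)$. We test $H_0^{\rm IND}:p=p_1\otimes\cdots\otimes p_k$ against
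$$
H_1^{\rm IND}(\Delta_n;s):\quad p\in\Wcal^{s,2}(M),\quad\|f\|_{L_2}\ge\Delta_n .
$$
Now $\hg_\nu=\UU[\langle\xi_1,\xi_2\rangle_\nu]$ is the unbiased dHSIC statistic, a $U$-statistic of order $2k$.

To describe its variance estimate, let $\PP$ be a null distribution. Let $\PP^{j,x}$ be $\PP$ with its $j$th factor replaced by $\delta_{x^j}$, and put
\begin{equation}\label{eq:eta}
\eta_x=\delta_x-\sum_{j=1}^k\PP^{j,x}+(k-1)\PP,\qquad \Pi g(x)=\int g\,d\eta_x,\qquad \bar K(x,y)=\langle\eta_x,\eta_y\rangle_K .
\end{equation}
Thus $\Pi g=g-\EE g-\sum_j(\EE[g|X^j]-\EE g)$, so $\Pi$ is an orthogonal projection in $L_2(\PP)$, and $\bar K$ is obtained by applying $\Pi$ to both arguments of $K$. In particular $\EE\bar G_\nu^2=\EE G_\nu\bar G_\nu$, where kernels are evaluated at $(X_1,X_2)$.

Let $\hat a_l,\hat b_l,\hat c_l$ be the statistics \eqref{eq:abc} for the $l$th block, and let $a_l,b_l,c_l$ be their means. When we expand $\bar G_\nu$ in $\EE G_\nu\bar G_\nu$, every term factors over the blocks. Block $l$ contributes $a_l$, $b_l$ or $c_l$ according as it is integrated out of neither, one or both arguments. Hence $\EE\bar G_\nu^2=S(a,b,c)$, where
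\begin{align*}
S(a,b,c)={}&\prod_la_l-2\sum_ja_j\prod_{l\ne j}b_l+2(k-1)\prod_lb_l+\sum_j\{a_j-2(k-1)b_j\}\prod_{l\ne j}c_l\\
&+\sum_{i\ne j}b_ib_j\prod_{l\ne i,j}c_l+(k-1)^2\prod_lc_l .
\end{align*}
The variance estimate of \cite{li2019}, with like terms collected, is $\tilde s_\nu^2=S(\hat a,\hat b,\hat c)$. For $k=2$ it equals $\prod_l(\hat a_l-2\hat b_l+\hat c_l)$. Define $T_{n,\nu}$ by \eqref{eq:T} with $n_*=n$. Their Theorems 6 and 7 are contained in the following.

\begin{theorem}\label{th:ind}
For every $k\ge2$, parts (i)--(iii) of Theorem \ref{th:gof}, with the condition on $p_0$ omitted, hold for testing $H_0^{\rm IND}$ against $H_1^{\rm IND}(\Delta_n;s)$.
\end{theorem}

\section{Adaptation}\label{sec:adapt}

The choice of $\nu_n$ above depends on $s$. To avoid this dependence, consider in each of the three problems
$$
T_n^{\rm adapt}=\max_{1\le\nu\le n^{2/d}}T_{n,\nu}.
$$
Fix a null distribution, of any smoothness $s_0>0$, and let $q_{n,\alpha}$ be the upper $\alpha$ quantile of $T_n^{\rm adapt}$ under it. The test $\Phi^{\rm adapt}$ rejects when $T_n^{\rm adapt}>q_{n,\alpha}$. The alternative is the union of $H_1(\Delta_{n,s};s)$ over $s\in\Ical$, where $\Ical$ is $[d/4,\infty)$ or any subset of it. For goodness-of-fit we keep the standing assumption of Section \ref{sec:gof} that $p_0\in\Wcal^{s,2}$ for each $s$ considered. No uniform bound on these norms is needed.

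\begin{theorem}\label{th:adapt}
Let $\lambda_n=\sqrt{\log\log n}$. The following hold in each of the three problems.
\begin{enumerate}[(i)]
\item Under the null hypothesis, $T_n^{\rm adapt}=O_p(\lambda_n)$.
\item If $\inf_{s\in\Ical}\Delta_{n,s}(n/\lambda_n)^{2s/(d+4s)}\to\infty$, then the power of $\Phi^{\rm adapt}$ tends to one for every $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

Theorems 8--10 of \cite{li2019} reach the conclusion of (ii) when, for a suitable constant $C$ and all large $n$, one has $\Delta_{n,s}(n/\log\log n)^{2s/(d+4s)}>C$ for all $s\ge d/4$. (Their lower limit has to be read uniformly in $s$, since otherwise the alternative could contain null distributions for every $n$.) As $2s/(d+4s)\ge1/4$, that condition makes the infimum in (ii) at least $C\lambda_n^{1/4}$. Theorem \ref{th:adapt} therefore implies their three theorems, with any $C>0$.

\section{Concluding Remarks}\label{sec:disc}

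The three problems enter the proofs through the measures $\xi_i$ under the alternative, and through a projection $\Pi$ and an array of weights under the null. The estimates themselves are common to all three.

The endpoint $n^{2/d}$ plays no special role. If it is replaced by $(n/\lambda_n)^{4/d}$, the proof of Theorem \ref{th:adapt} applies unchanged to any $\Ical\subset(0,\infty)$. The factor $\sqrt{\log\log n}$ is known to be unavoidable in related problems \citep{spokoiny1996,ingster2000}, although we prove no lower bound for adaptation here. As in the theorems of \cite{li2019}, our null statements concern a fixed null distribution and $q_{n,\alpha}$ is an exact quantile. We do not analyze its approximation by permutation.

\section{Proofs}\label{sec:proof}

Constants implied by $\lesssim$ do not depend on $n$ or $\nu$. Under the null they may depend on the fixed null distribution. Throughout, $1\le\nu\le n^{4/d}$, so that
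$$
\rho:=\nu^{d/4}/n\le1 .
$$
For goodness-of-fit and homogeneity we regard an observation as a single block and put $S(a,b,c)=a-2b+c$. In every problem, each monomial of $S$ then has exactly one factor from each block, and $\prod_la_l$ has coefficient one. In particular,
\begin{equation}\label{eq:homog}
\nu^{d/2}\tilde s_\nu^2\ \text{ is $S$ evaluated at }\ \nu^{d_l/2}\hat a_l,\quad\nu^{d_l/2}\hat b_l,\quad\nu^{d_l/2}\hat c_l .
\end{equation}

Besides Lemma \ref{le:gauss} in the appendix, we use two elementary tools. The first is the Hoeffding decomposition \citep[see, e.g.,][Chapters 11 and 12]{vdv1998}. A square integrable function $h$ of i.i.d.\ variables $Z_1,\ldots,Z_r$ is the orthogonal sum, over $A\subset\{1,\ldots,r\}$, of $h_A=\sum_{B\subset A}(-1)^{|A\setminus B|}\EE[h|Z_B]$, where $Z_B=(Z_i)_{i\in B}$. For a sample of size at least $n$,
\begin{equation}\label{eq:hoeff}
\EE(\UU[h_A])^2\le\binom n{|A|}^{-1}\EE h_A^2\lesssim n^{-|A|}\,\EE(\EE[h|Z_A])^2\le n^{-|A|}\,\EE h^2 .
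\end{equation}

The second is the one-dimensional Sobolev inequality. Write $\dot y=\nu\,dy/d\nu$. If $y$ is continuously differentiable, $\bar\nu\ge e$ and $\lambda\ge0$, then
\begin{equation}\label{eq:sup}
\max_{1\le\nu\le\bar\nu}|y|\le2\lambda+\int_1^{\bar\nu}\big\{(|y|-\lambda)_++(|\dot y|-\lambda)_+\big\}\frac{d\nu}\nu .
\end{equation}
Indeed, in the variable $\log\nu$ each point lies in a subinterval of length one. On that subinterval $|y|$ is at most the integral of $|y|+|\dot y|$, and $u\le\lambda+(u-\lambda)_+$ for every $u$.

\subsection{Proof of Part (i) of Theorems \ref{th:gof}--\ref{th:ind}}

Let $Z_1,\ldots,Z_N$ be the sample, pooled in the case of homogeneity, and let $\PP$ be its common law. For goodness-of-fit and homogeneity put $\eta_x=\delta_x-\PP$, and define $\Pi$ and $\bar K$ from it as in \eqref{eq:eta}. In all three problems $\Pi$ is an orthogonal projection, $\EE\eta_{Z_1}=0$, the total variation of $\eta_x$ is bounded, and $\EE\bar G_\nu^2=S(a,b,c)$.

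\paragraph{Reduction to a quadratic form.} Let $K$ denote either of the kernels
$$
K_\nu=\nu^{d/4}G_\nu,\qquad\dot K_\nu=(d/4-\nu\|x-y\|^2)K_\nu .
$$
The second is needed only for Theorem \ref{th:adapt}. Since $ue^{-u}\le e^{-u/2}$, both satisfy $|K|\lesssim\nu^{d/4}G_{\nu/2}$. Lemma \ref{le:gauss}(a) and (c) therefore give, for some $\tau>0$,
\begin{equation}\label{eq:K}
\begin{gathered}
\EE K^2(Z_1,Z_2)\lesssim1,\qquad\sup|K|\lesssim\nu^{d/4},\qquad\sup_x\EE K^2(x,Z_1)\lesssim\nu^{d/4},\\
\sup_x\EE|K(x,Z_1)|\lesssim\nu^{-\tau}.
\end{gathered}
\end{equation}
Let $\Gamma(K)$ be $n_*\hg_\nu/\sqrt2$ computed with $K$ in place of $G_\nu$, so that $T_{n,\nu}=\Gamma(K_\nu)/(\nu^{d/4}\hat s_\nu)$. We claim that
\begin{equation}\label{eq:red}
\Gamma(K)=W(K)+R(K),\qquad W(K)=\sum_{i<j}w_{ij}\bar K(Z_i,Z_j),\qquad\EE R(K)^2\lesssim n^{-1},
\end{equation}
where the symmetric weights depend only on the sample sizes, $|w_{ij}|\lesssim1/n$ and $\sum_{i<j}w_{ij}^2\to1$.

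For goodness-of-fit, this holds with $w_{ij}=\sqrt2/(n-1)$ and $R=0$.

For homogeneity, $\Gamma(K)=\sum_{i<j}w_{ij}K(Z_i,Z_j)$, where $w_{ij}/(\sqrt2n_*)$ equals $1/\{n(n-1)\}$ within the first sample, $1/\{m(m-1)\}$ within the second, and $-1/(nm)$ across samples. The squared weights sum to $n_*^2(1/n+1/m)^2(1+o(1))\to1$. Since $\sum_{j\ne i}w_{ij}=0$ and $K-\bar K$ has the form $g(x)+g(y)$, again $R=0$.

For independence, decompose $h=\langle\xi_1,\xi_2\rangle_K$. As $\xi_1$ and $\xi_2$ are independent and centered, $\EE[h|Z_A]=0$ unless $A$ meets both $\{1,\ldots,k\}$ and $\{k+1,\ldots,2k\}$. The only components with $|A|\le2$ are thus $\langle\EE[\xi_1|Z_i],\EE[\xi_2|Z_{k+j}]\rangle_K$ for $1\le i,j\le k$. Because $\sum_{i\le k}\EE[\xi_1|Z_i=x]=\eta_x$, their $U$-statistics add up to $\UU[\bar K(Z_1,Z_2)]$, and we take $w_{ij}=\sqrt2/(n-1)$. Finally, $h$ is a signed sum of four terms distributed as $K(Z_1,Z_2)$, so $\EE h^2\lesssim1$. Applying \eqref{eq:hoeff} with $|A|\ge3$ gives $\EE R(K)^2\lesssim n^2n^{-3}$. This proves \eqref{eq:red}.

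\paragraph{Normal approximation.} Let $\zeta\sim N(0,1)$ be independent of the data.

\begin{lemma}\label{le:normal}
Let $W=W(K)$ and $\sigma^2=\EE W^2$. Then $\sigma\lesssim1$, and for every smooth $\psi$ with $|\psi''|,|\psi'''|\le1$,
$$
|\EE\psi(W)-\EE\psi(\sigma\zeta)|\lesssim\nu^{-\tau}+\rho^{1/2}.
$$
\end{lemma}

\begin{proof}
Write $H=\bar K$ and $H_{ij}=H(Z_i,Z_j)$, and note that $\EE H(x,Z_1)=0$ for all $x$. The first three bounds in \eqref{eq:K} pass from $K$ to $H$, because $\Pi$ contracts $L_2(\PP)$ and $\eta_x$ has bounded total variation. For the third, apply Minkowski's inequality to $H(x,\cdot)=\Pi\int K(u,\cdot)\eta_x(du)$. As operators on $L_2(\PP)$ we have $H=\Pi K\Pi$, so Schur's test gives $\|H\|_{\rm op}\le\sup_x\EE|K(x,Z_1)|\lesssim\nu^{-\tau}$. Hence $\sigma^2=\EE H_{12}^2\sum_{i<j}w_{ij}^2\lesssim1$ and
\begin{equation}\label{eq:mom}
\begin{gathered}
\EE H_{12}^4\lesssim\nu^{d/2},\qquad\EE|H_{12}^2H_{13}H_{23}|\le\EE H_{12}^2H_{13}^2\lesssim\nu^{d/4},\\
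\EE H_{12}H_{23}H_{34}H_{41}=\|H\circ H\|_{\rm HS}^2\le\|H\|_{\rm op}^2\,\EE H_{12}^2\lesssim\nu^{-2\tau}.
\end{gathered}
\end{equation}

Put $W_i=\sum_{j\ne i}w_{ij}H_{ij}$ and $V=\frac12\sum_iW_i^2$. Then $W=\frac12\sum_iW_i$ and $\EE V=\sigma^2$. Given $Z_i$, the terms of $W_i$ are independent and centered, so $\EE W_i^2\lesssim1/n$ and $\EE W_i^4\lesssim n^{-3}\nu^{d/2}+n^{-2}\nu^{d/4}\lesssim\rho/n$. By the Cauchy--Schwarz inequality, $\sum_i\EE|W_i|^3\lesssim\rho^{1/2}$.

The variance of $V$ is a sum of terms ${\rm cov}(H_{ij}H_{il},H_{i'j'}H_{i'l'})$ with coefficients $O(n^{-4})$. Such a term vanishes if the multigraph with edges $ij,il,i'j',i'l'$ is disconnected or has a vertex of degree one. The remaining multigraphs are the four appearing in \eqref{eq:mom}: a quadruple edge on two vertices, a triangle with one edge doubled or two adjacent double edges on three vertices, and a cycle on four. The product of means in the covariance is $O(1)$, and is zero for the cycle. Thus
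$$
\var(V)\lesssim n^{-4}\big(n^2\nu^{d/2}+n^3\nu^{d/4}+n^4\nu^{-2\tau}\big)\lesssim\rho+\nu^{-2\tau}.
$$

Now let $|g'|,|g''|\le1$. The variable $W-W_i$ does not involve $Z_i$, and $W_i$ has mean zero given the other observations. Hence $\EE Wg(W)=\frac12\sum_i\EE W_i\{g(W)-g(W-W_i)\}$. Taylor expansion at $W$ yields
\begin{equation}\label{eq:stein}
|\EE\{Wg(W)-\sigma^2g'(W)\}|\le\EE|V-\sigma^2|+\frac14\sum_i\EE|W_i|^3\lesssim\nu^{-\tau}+\rho^{1/2}.
\end{equation}
To conclude, let $g_u(x)=\EE\psi'(x\sin u+\sigma\zeta\cos u)$, so that $|g_u'|,|g_u''|\le1$. Integration by parts in $\zeta$ gives
$$
\frac d{du}\EE\psi(W\sin u+\sigma\zeta\cos u)=\cos u\cdot\EE\{Wg_u(W)-\sigma^2g_u'(W)\}.
$$
Integrate over $0\le u\le\pi/2$ and apply \eqref{eq:stein}.
\end{proof}

\paragraph{The variance estimate.} Put $v(\nu)=\EE\bar K_\nu^2(Z_1,Z_2)=\nu^{d/2}S(a,b,c)$.

\begin{lemma}\label{le:var}
We have $v(\nu)\to(\pi/2)^{d/2}\|p\|_{L_2}^2$ as $\nu\to\infty$, and $\inf_{\nu\ge1}v(\nu)>0$. If $e\le\bar\nu_n=o(n^{4/d})$, then
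$$
\max_{1\le\nu\le\bar\nu_n}|\nu^{d/2}\hat s_\nu^2-v(\nu)|\to_p0 .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{le:gauss}(a) and (c), $\nu^{d_l/2}a_l\to(\pi/2)^{d_l/2}\|p_l\|_{L_2}^2$ and $0\le c_l\le b_l\lesssim\nu^{-3d_l/4}$. Only the monomial $\prod_la_l$ contributes to the limit of $v$, which is therefore as stated.

For each $x$, the measure $\eta_x$ has an atom at $x$, so $\bar G_\nu(x,x)=\langle\eta_x,\eta_x\rangle_\nu>0$. Taking $x$ in the support of $\PP$ and using the continuity of $\bar G_\nu$, we get $v(\nu)>0$. Since $v$ is continuous and has a positive limit, its infimum is positive.

Each argument of $S$ in \eqref{eq:homog} is $\UU[h]$ for some $h=\nu^{d_l/2}e^{-\nu D}$, where $D\ge\|Z_1^l-Z_2^l\|^2$ does not depend on $\nu$. Let $g$ be $h$ or $\dot h$. Then $|g|\lesssim\nu^{d_l/2}G_{\nu/2}(Z_1^l,Z_2^l)$, and Lemma \ref{le:gauss}(a) and (c) give
$$
\EE|g|\lesssim1,\qquad\EE\big[|g|\,\big|\,Z_i\big]\lesssim\nu^{d/4},\qquad|g|\lesssim\nu^{d/2}.
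$$
Hence $\EE(\EE[g|Z_i])^2\lesssim\nu^{d/4}$ and $\EE g^2\lesssim\nu^{d/2}$, so $\var(\UU[g])\lesssim\rho+\rho^2\lesssim\rho$ by \eqref{eq:hoeff}. Now \eqref{eq:sup} with $\lambda=0$ shows that
$$
\EE\max_{1\le\nu\le\bar\nu_n}|\UU[h]-\EE h|\lesssim\int_1^{\bar\nu_n}\rho^{1/2}\frac{d\nu}\nu\lesssim(\bar\nu_n^{d/4}/n)^{1/2}\to0 .
$$
The means $\EE h$ are bounded and $S$ is a fixed polynomial, so $\nu^{d/2}\tilde s_\nu^2-v(\nu)\to_p0$ uniformly in $\nu$. As $v\ge0$, passing from $\tilde s_\nu^2$ to $\hat s_\nu^2$ increases the absolute error by at most $\bar\nu_n^{d/2}/n^2\to0$.
\end{proof}

Now take $\nu=\nu_n$ as in part (i). The error in Lemma \ref{le:normal} tends to zero, and $\sigma^2=v(\nu_n)\sum_{i<j}w_{ij}^2$ converges by Lemma \ref{le:var}. Applying Lemma \ref{le:normal} to multiples of $\cos(tx)$ and $\sin(tx)$, and then using \eqref{eq:red}, we obtain
$$
\Gamma(K_{\nu_n})\to_dN\big(0,(\pi/2)^{d/2}\|p\|_{L_2}^2\big).
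$$
This is the first limit. The second follows from Lemma \ref{le:var} with $\bar\nu_n=\nu_n$ and Slutsky's theorem.\qed

\subsection{Proof of Part (ii) of Theorems \ref{th:gof}--\ref{th:ind}}

Put $\theta=n\nu^{d/4}\gamma_\nu^2$. By Lemma \ref{le:gauss}(b),
\begin{equation}\label{eq:signal}
\theta\ge e^{-1/4}\pi^{d/2}\,n\nu^{-(d+4s)/4}\big(\nu^s\|f\|_{L_2}^2-\|f\|_{\Wcal^{s,2}}^2\big).
\end{equation}

\begin{lemma}\label{le:power}
Let $\nu\in[1,n^{4/d}]$ and the distribution of the data vary with $n$, with the $L_2$ norms of all the densities in the problem bounded. If $t_n\ge1$ and $\theta/t_n\to\infty$, then $T_{n,\nu}/t_n\to_p\infty$.
\end{lemma}

\begin{proof}
The data supply $n_0\asymp n$ i.i.d.\ measures $\xi_i$, where $n_0$ is $n$, $\min\{n,m\}$ or $\lfloor n/k\rfloor$. By \eqref{eq:stat}, $\hg_\nu$ is the average over all reorderings of
$$
U=\frac1{n_0(n_0-1)}\sum_{i\ne j}\langle\xi_i,\xi_j\rangle_\nu .
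$$
Reordering does not change the law of $U$. Jensen's inequality and \eqref{eq:hoeff} therefore give
$$
\var(\hg_\nu)\le\var(U)\lesssim n^{-1}\EE\langle\xi_1,f\rangle_\nu^2+n^{-2}\EE\langle\xi_1,\xi_2\rangle_\nu^2 .
$$
Up to sign, each of the four terms of $\langle\xi_1,\xi_2\rangle_\nu$ is $G_\nu(X,X')$ or a conditional expectation of it, where $X,X'$ are independent and have densities bounded in $L_2$. Thus $\EE\langle\xi_1,\xi_2\rangle_\nu^2\lesssim\nu^{-d/2}$ by Lemma \ref{le:gauss}(a). By the Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle_\nu$ on $\RR^{2d}$,
$$
\EE\langle\xi_1,f\rangle_\nu^2=\big\langle\EE(\xi_1\otimes\xi_1),f\otimes f\big\rangle_\nu\le\big(\EE\langle\xi_1,\xi_2\rangle_\nu^2\big)^{1/2}\gamma_\nu^2\lesssim\nu^{-d/4}\gamma_\nu^2 .
$$
So $n\nu^{d/4}\hg_\nu$ has mean $\theta$ and variance $O(\theta+1)$, and hence equals $\theta(1+o_p(1))$.

Each argument of $S$ in \eqref{eq:homog} lies between $0$ and $\nu^{d_l/2}\UU[G_\nu(Z_1^l,Z_2^l)]$, with $Z_i$ again the pooled observations. This upper bound has bounded mean by Lemma \ref{le:gauss}(a). Since also $\nu^{d/2}/n^2\le1$, we have $\nu^{d/4}\hat s_\nu=O_p(1)$. The lemma follows from \eqref{eq:T} and $n_*\asymp n$.
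\end{proof}

Take any sequence of distributions from the alternatives, and let $\nu\asymp n^{4/(d+4s)}$. In \eqref{eq:signal} we have $n\nu^{-(d+4s)/4}\asymp1$ and $\nu^s\|f\|_{L_2}^2\to\infty$, while $\|f\|_{\Wcal^{s,2}}$ is bounded. Hence $\theta\to\infty$, and Lemma \ref{le:power} with $t_n=1$ shows that the rejection probability tends to one. The sequence was arbitrary, so the power tends to one.\qed

\subsection{Proof of Part (iii) of Theorems \ref{th:gof}--\ref{th:ind}}

We use the random sign construction of \cite{ingster1987}, with product bumps as in \cite{li2019}. Pass to a subsequence on which $\Delta_n\le\Delta:=Cn^{-2s/(d+4s)}$. For homogeneity and independence, let $p_0$ be the $N(0,tI_d)$ density. Its Sobolev norm and those of its marginals tend to zero as $t\to\infty$, so for large $t$ it satisfies the null hypothesis and $\|p_0\|_{\Wcal^{s,2}}<M$. For homogeneity, fix $q=p_0$.

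In all three cases $p_0$ is positive at some point of continuity, so $p_0\ge\kappa>0$ on a cube $x_0+[0,\ell]^d$. Choose $\phi_0\in C_c^\infty(0,\ell)$ with $\int\phi_0=0$ and $\int\phi_0^2=1$, and let $\phi=\phi_0^{\otimes d}$. For an integer $J\ge1$ and signs $\varepsilon_j$, put
$$
f_\varepsilon(x)=\Delta\sum_{j\in\{0,\ldots,J-1\}^d}\varepsilon_j\,\phi\big(J(x-x_0)-\ell j\big).
$$
The summands have disjoint supports in the cube. Hence $\|f_\varepsilon\|_{L_2}=\Delta$ and $\sup|f_\varepsilon|\lesssim\Delta$, and differentiation gives $\|f_\varepsilon\|_{\Wcal^{r,2}}\lesssim\Delta J^r$ for the integer $r=\lceil s\rceil$. By H\"older's inequality,
$$
\|f_\varepsilon\|_{\Wcal^{s,2}}\le\|f_\varepsilon\|_{L_2}^{1-s/r}\|f_\varepsilon\|_{\Wcal^{r,2}}^{s/r}\lesssim\Delta J^s .
$$
Take $J=\lfloor\beta\Delta^{-1/s}\rfloor$ with $\beta>0$ small. For large $n$, each $p_\varepsilon=p_0+f_\varepsilon$ is then a density in $\Wcal^{s,2}(M)$. In the independence problem it has the same marginals as $p_0$, because $f_\varepsilon$ integrates to zero in each coordinate. So $p_\varepsilon$ belongs to the alternative in every case.

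Let $L=\EE_\varepsilon\prod_{i\le n}(p_\varepsilon/p_0)(X_i)$, with independent uniform signs, and let $\EE_0$ denote expectation under $p_0$. We have $\int p_\varepsilon p_{\varepsilon'}/p_0=1+\sum_j\varepsilon_j\varepsilon_j'u_j$ for numbers $0\le u_j\le\Delta^2J^{-d}/\kappa$. Therefore
$$
\EE_0L^2=\EE_{\varepsilon,\varepsilon'}\Big(1+\sum_j\varepsilon_j\varepsilon_j'u_j\Big)^n\le\prod_j\cosh(nu_j)\le\exp\Big(\frac{n^2\Delta^4}{2\kappa^2J^d}\Big)\le C_0
$$
for a constant $C_0\ge1$, since $n^2\Delta^{4+d/s}$ is constant. The power of any test $\Phi_n$ is at most $\EE_0L\Phi_n\le(C_0\EE_0\Phi_n)^{1/2}$. At asymptotic level $\alpha=1/(4C_0)$, its lower limit is at most $1/2$.\qed

\subsection{Proof of Theorem \ref{th:adapt}}

\paragraph{Part (i).} Let $\bar\nu=n^{2/d}$. By Lemma \ref{le:var}, with probability tending to one $\nu^{d/4}\hat s_\nu$ exceeds a positive constant on all of $[1,\bar\nu]$. It remains to bound the maxima of $|W(K_\nu)|$ and $|R(K_\nu)|$. Both $W$ and $R$ are integrals of the kernel against finite signed measures that do not depend on $\nu$. Their derivatives in $\log\nu$ are therefore $W(\dot K_\nu)$ and $R(\dot K_\nu)$. By \eqref{eq:red} and \eqref{eq:sup} with $\lambda=0$,
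$$
\EE\max_{1\le\nu\le\bar\nu}|R(K_\nu)|\lesssim n^{-1/2}\log n\to0 .
$$

Let $\bar\sigma$ be a constant upper bound for $\sigma$ in Lemma \ref{le:normal}, and put $\lambda=1+\sqrt2\,\bar\sigma\lambda_n$. Let $\psi(x)=\int(x+u)_+\chi(u)\,du$, where $\chi$ is a fixed smooth density supported in $[0,1]$. Then $x_+\le\psi(x)\le(x+1)_+$, and $\psi''$ and $\psi'''$ are bounded. Applying Lemma \ref{le:normal} to a fixed multiple of $\psi(\pm x-\lambda)$ gives, for both $K=K_\nu$ and $K=\dot K_\nu$,
$$
\EE(|W(K)|-\lambda)_+\lesssim\EE(\sigma\zeta-\sqrt2\,\bar\sigma\lambda_n)_++\nu^{-\tau}+\rho^{1/2}.
$$
The first term on the right is at most $\bar\sigma e^{-\lambda_n^2}=\bar\sigma/\log n$. Hence, by \eqref{eq:sup},
$$
\EE\max_{1\le\nu\le\bar\nu}|W(K_\nu)|\le2\lambda+C\int_1^{\bar\nu}\Big(\frac1{\log n}+\nu^{-\tau}+\frac{\nu^{d/8}}{\sqrt n}\Big)\frac{d\nu}\nu=2\lambda+O(1).
$$
Markov's inequality completes the proof of (i).

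\paragraph{Part (ii).} By (i), $q_{n,\alpha}\le C\lambda_n$ for large $n$. Take any sequence of distributions from the alternatives, with smoothness indices $s=s_n\in\Ical$. Let $\nu=(n/\lambda_n)^{4/(d+4s)}$, which lies in $[1,\bar\nu]$ for large $n$. Then $n\nu^{-(d+4s)/4}=\lambda_n$, and $\nu^s\|f\|_{L_2}^2\to\infty$ by assumption. If $\|f\|_{\Wcal^{s,2}}$ is bounded, \eqref{eq:signal} gives $\theta/\lambda_n\to\infty$, and Lemma \ref{le:power} yields
$$
T_n^{\rm adapt}/\lambda_n\ge T_{n,\nu}/\lambda_n\to_p\infty,
$$
as required.

We have $\|f\|_{\Wcal^{s,2}}\le2M$ except in one situation: goodness-of-fit with $M<\|p_0\|_{\Wcal^{s^*,2}}<\infty$ for some $s^*\in\Ical$. Fix such an $s^*$. The set $\{g\in L_2:\|g\|_{\Wcal^{s^*,2}}\le M\}$ is closed in $L_2$ by Fatou's lemma, so it lies at some distance $\delta>0$ from $p_0$. Whenever $s_n>s^*$, this set contains $p$ and hence $\|f\|_{L_2}\ge\delta$. Replacing $s_n$ by $\min\{s_n,s^*\}$ thus preserves $\nu^s\|f\|_{L_2}^2\to\infty$ and ensures $\|f\|_{\Wcal^{s,2}}\le M+\|p_0\|_{\Wcal^{s^*,2}}$. The preceding paragraph then applies.\qed

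\appendix

\section{Properties of the Gaussian Kernel}

Part (b) below is a variant of the frequency truncation bound of \cite{li2019}. Part (c) is the only place where the null analysis uses smoothness.

\begin{lemma}\label{le:gauss}
Let $g,h\in L_1(\RR^d)\cap L_2(\RR^d)$ be real valued, let $\nu,s>0$, and put $\tau=\min\{s/2,1/8\}$.
\begin{enumerate}[(a)]
\item $|\langle g,h\rangle_\nu|\le(\pi/\nu)^{d/2}\|g\|_{L_2}\|h\|_{L_2}$, and $(\nu/\pi)^{d/2}\langle g,g\rangle_\nu\to\|g\|_{L_2}^2$ as $\nu\to\infty$.
\item $(\nu/\pi)^{d/2}\langle g,g\rangle_\nu\ge e^{-1/4}\big(\|g\|_{L_2}^2-\nu^{-s}\|g\|_{\Wcal^{s,2}}^2\big)$.
\item $\sup_x|\langle\delta_x,g\rangle_\nu|\le C_{d,s}\,\nu^{-d/4-\tau}\|g\|_{\Wcal^{s,2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convolution $x\mapsto\langle\delta_x,g\rangle_\nu$ has Fourier transform $(\pi/\nu)^{d/2}e^{-\|\omega\|^2/(4\nu)}\Fcal g(\omega)$. By Plancherel's theorem,
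$$
(\nu/\pi)^{d/2}\langle g,h\rangle_\nu=\int e^{-\|\omega\|^2/(4\nu)}\Fcal g(\omega)\overline{\Fcal h(\omega)}\,d\omega .
$$
The Cauchy--Schwarz inequality and monotone convergence give (a). For (b), use $e^{-u/4}\ge e^{-1/4}(1-u^s)$ with $u=\|\omega\|^2/\nu$; this is clear both for $u\le1$ and for $u\ge1$. For (c), Fourier inversion and the Cauchy--Schwarz inequality bound the supremum by a constant times
$$
\nu^{-d/2}\Big(\int e^{-\|\omega\|^2/(2\nu)}\|\omega\|^{-4\tau}d\omega\Big)^{1/2}\Big(\int\|\omega\|^{4\tau}|\Fcal g(\omega)|^2d\omega\Big)^{1/2}.
$$
The first integral is a finite multiple of $\nu^{d/2-2\tau}$, since $4\tau<d$. The second is at most $\|g\|_{\Wcal^{s,2}}^2$, since $2\tau\le s$.
\end{proof}

\end{document}
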